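\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\MC}{\mathcal M(C)}
\newcommand{\E}{\mathcal E}
\newcommand{\tri}{\mathbin{\triangle}}

\begin{document}

\title[Multipliers and absorbing sequences]{Multipliers, absorbing
sequences, and Banach algebras of type $(M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Neufang and Ruan characterized the Banach algebras of type $(M)$
inside their multiplier algebras and biduals, and showed that group
algebras, Beurling algebras, and Fourier algebras of amenable groups
are of this type. We give a short proof which treats all these
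examples at once and uses no structure theory of locally compact
groups. The same argument shows that $L_1(\G)$ is of type $(M)$ for
every co-amenable locally compact quantum group $\G$, as asked by
those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra with a bounded approximate identity
(BAI). Each $c\in A$ defines a left multiplier $l_c\colon a\mapsto ca$,
and we write $\mu\in A$ when a left multiplier $\mu$ has this form.
Hu, Neufang and Ruan \cite{HNR} showed that, for the algebras of
\emph{type $(M)$} (see Definition \ref{typeM}), one can decide whether
$\mu\in A$ from the range of $\mu^*$. The purpose of this paper is to
give a simpler proof of their result, in the following form.

\begin{theorem}\label{main}
{\rm (a)} Let $A$ be of type $(LM)$ (resp.\ $(RM)$), and let $\mu$ be
a left (resp.\ right) multiplier of $A$. The following are equivalent.
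\begin{itemize}
\item[(i)] $\mu\in A$.
\item[(ii)] For some $m\in A^{**}$, we have $\mu^{**}(n)=m\cdot n$
(resp.\ $\mu^{**}(n)=n\tri m$) for all $n\in A^{**}$.
\item[(iii)] $\mu^*(A^*)\subseteq A^*A$ (resp.\
$\mu^*(A^*)\subseteq AA^*$).
\end{itemize}

{\rm (b)} The following algebras are of type $(M)$: every Beurling
algebra $L_1(G,\omega)$, and in particular $L_1(G)$; the Fourier
algebra $A(G)$ of every amenable locally compact group; and $L_1(\G)$
for every co-amenable locally compact quantum group $\G$.
\end{theorem}

Part (a) is \cite[Theorems 3--5]{HNR}. Part (b) is
\cite[Proposition 8, Theorems 10 and 11]{HNR} for $L_1(G)$, for weights
$\omega\geq1$, and for $A(G)$. The quantum case is obtained there when
$L_1(\G)$ is separable, and is posed as a problem in general
\cite[Remark 15]{HNR}. (Our numbering of \cite{HNR} is that of the 2006
preprint.)

The definition of type $(M)$ is designed to make (a) work, and the
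substance of the theorem lies in (b). In \cite{HNR}, the case of
$L_1(G)$ is reduced first to $\sigma$-compact open subgroups and then
to their metrizable quotients. The pieces are reassembled by means of
Kakutani--Kodaira type theorems and the Mazur property. This argument
is then modified for weights, and $A(G)$ is handled by a separate
localization lemma. The present approach has the following features.

\begin{itemize}
\item One argument covers all the algebras in (b). If $\mu\notin A$, we
pick a sequence $(u_n)$ from an approximate identity, each term almost
absorbing the earlier ones, such that $(\mu(u_n))$ does not converge.
Lemma \ref{key} shows that this is incompatible with (iii).
\item Apart from the basic properties of the examples, the tools are
weak sequential completeness and the uniqueness of norm-preserving
extensions from an ideal of a $C^*$-algebra. No subgroups, quotients,
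or cardinal invariants occur.
\item For the algebras in (b), the equivalences are reached directly,
without the notion of type $(M)$, and (iii) may be weakened to the
condition that $\mu^*$ takes values in the multiplier algebra of the
underlying $C^*$-algebra.
\end{itemize}

Several ingredients have earlier sources. The use of weakly Cauchy
sequences coming from an approximate identity is due to Lau--\"Ulger
\cite{LU}; see also Baker--Lau--Pym \cite{BLP}. Extracting a sequence
from a general BAI is the device of \"Ulger \cite{U}, who had Arens
regularity at hand to control that sequence. What we add is that, in
the algebras of (b), such a sequence is controlled automatically: it
has a weak$^*$ limit of norm one in the measure algebra. Improving
weak$^*$ convergence when no norm is lost is a familiar principle; see
Granirer--Leinert \cite{GL} and Runde--Viselter \cite{RV}. For quantum
groups we also use an inclusion observed by Runde \cite{R}.

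Section 2 collects notation and a standard lemma. Section 3 contains
the main argument and the proof of (a). The examples are checked in
Section 4, which ends with an application to representations on
$B(L_2(\G))$. In Section 5 we deduce the characterization of $A$ inside
$A^{**}$ given in \cite[Theorem 18]{HNR}.

\section{Preliminaries}

We denote by $LM(A)$ the set of bounded operators $\mu$ on $A$ with
$\mu(ab)=\mu(a)b$, and put $RM(A)=LM(A^{op})$. For $a,b\in A$,
$f\in A^*$ and $m,n\in A^{**}$, the module actions and the two Arens
products are given by
\begin{align*}
\langle f\cdot a,b\rangle&=\langle f,ab\rangle,&
\langle n\cdot f,a\rangle&=\langle n,f\cdot a\rangle,&
\langle m\cdot n,f\rangle&=\langle m,n\cdot f\rangle,\\
\langle a\cdot f,b\rangle&=\langle f,ba\rangle,&
\langle f\tri m,a\rangle&=\langle m,a\cdot f\rangle,&
\langle m\tri n,f\rangle&=\langle n,f\tri m\rangle.
\end{align*}
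When $A$ has a BAI, the sets $A^*A=\{f\cdot a\}$ and
$AA^*=\{a\cdot f\}$ are closed subspaces of $A^*$, by Cohen's
factorization theorem. Right-handed statements follow from left-handed
ones on passing to $A^{op}$, so we prove only the latter. We abbreviate
``weakly sequentially complete'' to WSC. Preduals of von Neumann
algebras are WSC \cite[Corollary III.5.2]{T}.

\begin{definition}[{\cite[Definition 6]{HNR}}]\label{typeM}
A Banach algebra $A$ with a BAI is of \emph{type $(LM)$} if, for each
$\mu\in LM(A)$, there are a closed subalgebra $B$ with a BAI and a
family $\{B_i\}$ of closed left ideals of $B$ such that:
\begin{itemize}
\item[(1)] $f|_B\in B^*B$ whenever $f\in A^*A$;
\item[(2)] $\mu(B)\subseteq B$, and $\mu|_B\in B$ implies $\mu\in A$;
\item[(3)] each $B_i$ is WSC, has a sequential approximate identity,
and is the range of a right $B_i$-module projection $p_i$ on $B$;
\item[(4)] if $\nu\in LM(B)$ and $\nu|_{B_i}\in B_i$ for every $i$,
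then $\nu\in B$.
\end{itemize}
It is of \emph{type $(RM)$} if $A^{op}$ is of type $(LM)$, and of
\emph{type $(M)$} if it is of both types.
\end{definition}

Suppose now that $A$ is the predual of a von Neumann algebra $A^*$, and
that $C$ is a weak$^*$ dense $C^*$-subalgebra of $A^*$. By Kaplansky's
density theorem, restriction embeds $A$ isometrically into $C^*$. The
multiplier algebra
\[
\MC=\{x\in A^*: xC\cup Cx\subseteq C\}
\]
is a $C^*$-algebra containing $C$ as a closed ideal. The next lemma is
a standard property of such ideals (cf.\ \cite{HWW}).

\begin{lemma}\label{ext}
Let $(a_i)$ be a net in $A$ which converges weak$^*$ in $C^*$ to $p$,
with $\|a_i\|\leq\|p\|$ for all $i$. Then $\lim_i\langle x,a_i\rangle$
exists for every $x\in\MC$. If $p\in A$, the limit is
$\langle x,p\rangle$.
\end{lemma}

\begin{proof}
Put $D=\MC$, and let $z$ be the central projection with
$C^{**}=zD^{**}$. For $\varphi\in D^*$, the functional $z\varphi$
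depends only on $\varphi|_C$, and
$\|\varphi\|=\|\varphi|_C\|+\|(1-z)\varphi\|$. Hence $p$ has only one
extension to $D$ of norm at most $\|p\|$. Every weak$^*$ cluster point
of $(a_i|_D)$ in $D^*$ is such an extension, and so is $p|_D$ if
$p\in A$.
\end{proof}

\section{Multipliers and absorbing sequences}

The following definition lists the properties of the pair
$(L_1(G),C_0(G))$ that we need.

\begin{definition}\label{adm}
Let $A$ be a Banach algebra which is the predual of a von Neumann
algebra, and let $C$ be a weak$^*$ dense $C^*$-subalgebra of $A^*$. We
call $(A,C)$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] the product of $A$ extends to a separately weak$^*$
continuous Banach algebra product on $C^*$;
\item[(A2)] $A^*A\cup AA^*\subseteq\MC$;
\item[(A3)] $A$ has an approximate identity $(e_\alpha)$ with
$\|e_\alpha\|\leq1$.
\end{itemize}
\end{definition}

Note that $(A^{op},C)$ is then admissible too. We say that a sequence
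$(u_n)$ in the unit ball of $A$ is \emph{absorbing} if, for each $k$,
both $u_nu_k$ and $u_ku_n$ tend to $u_k$ in norm as $n\to\infty$.

\begin{lemma}\label{key}
Let $(A,C)$ be admissible, and let $\mu\in LM(A)$ satisfy
$\mu^*(A^*)\subseteq\MC$. Then $(\mu(u_n))$ converges in norm for every
absorbing sequence $(u_n)$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be weak$^*$ cluster points of $(u_n)$ in $C^*$. By
(A1),
\[
u_kq=u_k\quad\text{and}\quad pu_k=u_k\qquad(k\geq1).
\]
Passing to a subnet $u_k\to p$ in the first equation gives $pq=p$, and
passing to a subnet $u_k\to q$ in the second gives $pq=q$. So $p=q$,
and $u_n\to p$ weak$^*$. We may assume that some $u_k$ is non-zero, and
then $pu_k=u_k$ forces $\|p\|\geq1$. By Lemma \ref{ext},
$\langle f,\mu(u_n)\rangle=\langle\mu^*(f),u_n\rangle$ converges for
every $f\in A^*$. As $A$ is WSC, $(\mu(u_n))$ has a weak limit
$c\in A$.

Letting $n\to\infty$ in $\mu(u_n)u_k=\mu(u_nu_k)$, we get
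$cu_k=\mu(u_k)$. The norm closed subspace $\{a\in A: au_n\to a\}$
contains every $\mu(u_k)$, since $\mu(u_k)u_n=\mu(u_ku_n)$. Being
weakly closed, it contains $c$. Thus $\mu(u_n)=cu_n\to c$ in norm.
\end{proof}

\begin{theorem}\label{crit}
Let $(A,C)$ be admissible, and let $\mu$ be a left or right multiplier
of $A$. Then $\mu\in A$ if and only if $\mu^*(A^*)\subseteq\MC$.
\end{theorem}

\begin{proof}
Let $\mu\in LM(A)$. If $\mu=l_c$, then
$\mu^*(A^*)=A^*\cdot c\subseteq\MC$ by (A2).

Suppose that $\mu\notin A$. The net $(\mu(e_\alpha))$ is not norm
Cauchy, because its limit $c$ would satisfy
$\mu(a)=\lim\mu(e_\alpha)a=ca$ for all $a$. So there is $\delta>0$ such
that all its tails have diameter greater than $2\delta$. We can
therefore choose $u_1,u_2,\dots$ successively among the $e_\alpha$ so
that, for $n\geq2$,
\begin{gather}
\|u_nb-b\|+\|bu_n-b\|<1/n
\quad\text{for all } b\in\{u_k,\mu(u_k):k<n\},\label{absorb}\\
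\|\mu(u_n)-\mu(u_{n-1})\|>\delta.\label{apart}
\end{gather}
The sequence $(u_n)$ is absorbing and $(\mu(u_n))$ diverges. By Lemma
\ref{key}, $\mu^*(A^*)\not\subseteq\MC$.
\end{proof}

In view of (A2), this already proves the implication
(iii)$\Rightarrow$(i) of Theorem \ref{main} for admissible pairs. The
same sequence also supplies the subalgebra required by Definition
\ref{typeM}, with a family $\{B_i\}$ having a single member.

\begin{corollary}\label{isM}
If $(A,C)$ is admissible, then $A$ is of type $(M)$.
\end{corollary}

\begin{proof}
Given $\mu\in LM(A)$, choose $(u_n)$ among the $e_\alpha$ satisfying
\eqref{absorb}, and also \eqref{apart} if $\mu\notin A$. Put
\[
B=\{b\in A: u_nb\to b\text{ and }bu_n\to b\}.
\]
This is a closed subalgebra containing all $u_k$ and $\mu(u_k)$. It is
WSC and has $(u_n)$ as a BAI, so (3) and (4) hold for the family
$\{B\}$.

For $b\in B$ we have $\mu(b)=\lim\mu(u_n)b\in B$. If $\mu|_B=l_c|_B$
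with $c\in B$, then $\mu(u_n)=cu_n\to c$. So \eqref{apart} fails, and
$\mu\in A$. This proves (2).

Finally, let $f=g\cdot a\in A^*A$. By Lemma \ref{key} applied to $l_a$,
the sequence $(au_n)$ has a norm limit $a'$, and $a'b=ab$ for $b\in B$.
Hence
\[
(f|_B)\cdot u_n=(g\cdot(au_n))|_B\longrightarrow(g\cdot a')|_B=f|_B
\]
in norm. Since $B^*B$ is closed, (1) follows.
\end{proof}

\begin{remark}
The limit $p$ in Lemma \ref{key} is an idempotent. If $A=L_1(G)$ and
the $u_n$ are probability densities, it is the normalized Haar measure
of a compact subgroup. It thus takes the place of the Kakutani--Kodaira
subgroups used in \cite{HNR}, but we never have to identify it.
\end{remark}

For an arbitrary algebra of type $(LM)$, suitable sequences are part of
the definition. The next proof is a condensed form of the argument of
\cite[Theorems 3 and 4]{HNR}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
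For (i)$\Rightarrow$(ii), note that $l_c^{**}(n)=c\cdot n$.

Assume (ii). If $n\in A^{**}$ annihilates $A^*A$ and $f\in A^*$, then
$n\cdot f=0$, so
$\langle n,\mu^*(f)\rangle=\langle m,n\cdot f\rangle=0$. The
Hahn--Banach theorem gives (iii).

Assume (iii). Take $B$ and $\{B_i\}$ as in Definition \ref{typeM}, fix
$i$, and let $(u_n)$ be an approximate identity of $B_i$. For
$x\in B_i$ we have $\mu(x)=\lim\mu(u_n)x\in B_i$. Given $f\in A^*$, use
(1) to write $\mu^*(f)|_B=g\cdot b$ with $g\in B^*$ and $b\in B$. Then
\[
\langle f,\mu(u_n)\rangle=\langle g,bu_n\rangle
=\langle g,p_i(b)u_n\rangle\longrightarrow\langle g,p_i(b)\rangle .
\]
So $(\mu(u_n))$ has a weak limit $c$ in the WSC space $B_i$, and
$\mu(x)=cx$ for $x\in B_i$. Now (4) and (2) give $\mu\in A$.
\end{proof}

\section{Beurling algebras, Fourier algebras, and quantum groups}

It remains to check Definition \ref{adm} in the examples. Let $G$ be a
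locally compact group and $\omega\colon G\to(0,\infty)$ a continuous
submultiplicative function with $\omega(e)=1$. We do not assume that
$\omega\geq1$. The dual of $L_1(G,\omega)$ is the space of functions
$f$ with $f/\omega\in L_\infty(G)$, made into a von Neumann algebra by
the map $f\mapsto f/\omega$. Let $C_0(G,\omega^{-1})$ be the subalgebra
corresponding to $C_0(G)$. Its dual is the weighted measure algebra
$M(G,\omega)$, a Banach algebra under convolution (cf.\ Dales--Lau
\cite{DL}).

\begin{proposition}\label{beur}
The pair $(A,C)=(L_1(G,\omega),C_0(G,\omega^{-1}))$ is admissible.
\end{proposition}

\begin{proof}
For a measure $\nu$ of compact support and a function $f$, consider
\[
s\mapsto\int f(st)\,d\nu(t)\quad\text{and}\quad
t\mapsto\int f(st)\,d\nu(s).
\]
If $f\in C_c(G)$, both functions lie in $C_c(G)$. By norm density, $C$
is a submodule of $M(G,\omega)^*$, which is (A1). If $f\in A^*$ and
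$\nu$ has a density $a\in C_c(G)$, the two functions are $a\cdot f$ and
$f\cdot a$. They are continuous, since $f$ is locally essentially
bounded, and so they belong to $\MC$. As $C_c(G)$ is dense in $A$, (A2)
follows. For (A3), take the functions $1_U/\int_U\omega$, where $U$ runs
through the compact neighbourhoods of $e$.
\end{proof}

Next, let $\G$ be a locally compact quantum group in the sense of
Kustermans--Vaes \cite{KV}, with co-multiplication $\Gamma$. Put
$A=L_1(\G)$ and $C=C_0(\G)$, a weak$^*$ dense $C^*$-subalgebra of
$A^*=L_\infty(\G)$. Recall that $\G$ is \emph{co-amenable} if $A$ has a
BAI. We use three known facts.

\begin{itemize}
\item[(Q1)] $C^*$ is a Banach algebra under convolution, with $A$ as a
closed ideal, and its product is separately weak$^*$ continuous
(\cite{KV}; see \cite[Section 1.1]{RV}).
\item[(Q2)] $A^*A\cup AA^*\subseteq\MC$ (Runde \cite[Section 2]{R}).
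The reason is that the fundamental unitary $W$ and $1\otimes f$ are
multipliers of $C\otimes K(L_2(\G))$, so that the slice
$a\cdot f=(\iota\otimes a)(W^*(1\otimes f)W)$ is a multiplier of $C$.
The unitary antipode gives the other side.
\item[(Q3)] If $\G$ is co-amenable, then the algebra $C^*$ has an
identity $\varepsilon$, which is a state of $C$ (B\'edos--Tuset
\cite[Theorem 3.1]{BT}).
\end{itemize}

\begin{proposition}\label{quant}
If $\G$ is co-amenable, then $L_1(\G)$ has an approximate identity
consisting of states, and $(L_1(\G),C_0(\G))$ is admissible.
\end{proposition}

\begin{proof}
By (Q1) and (Q2), only the first assertion needs proof. Extend
$\varepsilon$ to a state of $A^*$, and approximate it weak$^*$ by
normal states $v_\alpha$. For $a\in A$, the nets $(av_\alpha)$ and
$(v_\alpha a)$ are bounded by $\|a\|$ and converge weak$^*$ to $a$ in
$C^*$. By Lemma \ref{ext} and (Q2), they converge to $a$ pointwise on
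$A^*A\cup AA^*$. This says that $bav_\alpha\to ba$ and
$v_\alpha ab\to ab$ weakly for all $a,b\in A$. Products are dense in
$A$, so $av_\alpha\to a$ and $v_\alpha a\to a$ weakly for all $a\in A$.
Mazur's theorem, applied in finite powers of $A$, now gives an
approximate identity consisting of convex combinations of the
$v_\alpha$.
\end{proof}

The first assertion of Proposition \ref{quant} is
\cite[Theorem 2]{HNR}; another proof is in \cite[Section 3]{R}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Combine Corollary \ref{isM} with Propositions \ref{beur} and
\ref{quant}. The Fourier algebra $A(G)$ is $L_1(\G)$ for the quantum
group with $L_\infty(\G)=VN(G)$ and $C_0(\G)=C^*_\lambda(G)$. This
quantum group is co-amenable when $G$ is amenable, by Leptin's theorem
\cite{L}.
\end{proof}

We close this section with an application. Junge--Neufang--Ruan
\cite{JNR} constructed an isomorphism $\pi$ from the algebra of
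completely bounded right multipliers of $L_1(\G)$ onto the algebra
$\mathcal S$ of normal completely bounded
$L_\infty(\widehat\G)$-bimodule maps on $B(L_2(\G))$ leaving
$L_\infty(\G)$ invariant. It satisfies
$\pi(\mu)|_{L_\infty(\G)}=\mu^*$. Write $RUC(\G)$ for $AA^*$. Theorems
\ref{main} and \ref{crit} then yield the following at once.

\begin{corollary}\label{rep}
For every co-amenable locally compact quantum group $\G$,
\begin{align*}
\pi(L_1(\G))
&=\{\Phi\in\mathcal S:\Phi(L_\infty(\G))\subseteq RUC(\G)\}\\
&=\{\Phi\in\mathcal S:\Phi(L_\infty(\G))\subseteq
\mathcal M(C_0(\G))\}.
\end{align*}
\end{corollary}

\begin{remark}
The first equality is \cite[Theorem 14]{HNR}, now without a hypothesis
on the type of $L_1(\G)$. For $L_1(G)$, the second description is due
to Neufang--Ruan--Spronk \cite[Theorem 3.6]{NRS}. For $A(G)$ with $G$
amenable, Theorem \ref{crit} says that $\varphi\in B(G)$ lies in $A(G)$
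exactly when $\varphi\cdot VN(G)\subseteq\mathcal M(C^*_\lambda(G))$.
This is the dual version suggested after \cite[Corollary 13]{HNR}.
\end{remark}

\section{Characterizations of $A$ inside $A^{**}$}

The topological centres of $A^{**}$ are
\begin{align*}
Z_t^{(l)}(A^{**})&=\{m: m\cdot n=m\tri n\text{ for all }n\in A^{**}\},\\
Z_t^{(r)}(A^{**})&=\{m: n\cdot m=n\tri m\text{ for all }n\in A^{**}\}.
\end{align*}
Let $\E$ be the set of mixed identities, that is, of $E\in A^{**}$ with
$n\cdot E=E\tri n=n$ for all $n$. It contains every weak$^*$ cluster
point of a BAI.

\begin{theorem}\label{bidual}
Let $A$ be of type $(LM)$, and let $m\in A^{**}$. The following are
equivalent.
\begin{itemize}
\item[(i)] $m\in A$.
\item[(ii)] $m\cdot A\subseteq A$ and $m\in Z_t^{(l)}(A^{**})$.
\item[(iii)] $m\cdot A\subseteq A$, $A^*\tri m\subseteq A^*A$, and
$m\tri E=m$ for some $E\in\E$.
\end{itemize}
If $(A,C)$ is admissible for some $C$, they are also equivalent to:
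\begin{itemize}
\item[(iv)] $m\cdot A\subseteq A$, and $m\tri E=m$ for all $E\in\E$.
\end{itemize}
For $A$ of type $(RM)$, the same holds with $A\cdot m\subseteq A$,
$m\in Z_t^{(r)}(A^{**})$, $m\cdot A^*\subseteq AA^*$ and $E\cdot m=m$
in place of the corresponding conditions.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii) and (iv). Each of the conditions gives
$m\cdot A\subseteq A$, so $\mu(a)=m\cdot a$ defines $\mu\in LM(A)$,
with $\mu^*(f)=f\tri m$ and $\mu^{**}(n)=m\tri n$.

Under (ii), $\mu^{**}(n)=m\cdot n$ for all $n$. Thus
$A^*\tri m\subseteq A^*A$ by Theorem \ref{main}(a), and
$m\tri E=m\cdot E=m$ for $E\in\E$. This is (iii). Under (iii), Theorem
\ref{main}(a) gives $\mu=l_c$ with $c\in A$, and
$m=\mu^{**}(E)=c\cdot E=c$.

Finally, assume (iv) with $(A,C)$ admissible, and fix $E\in\E$. If
$r\in A^{**}$ annihilates $\MC$, then $n\cdot r=r\tri n=0$ for all $n$,
by (A2). Hence $E+r\in\E$, and $\mu^{**}(r)=m-m=0$. It follows that
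$\mu^*(A^*)\subseteq\MC$. By Theorem \ref{crit}, $\mu=l_c$ for some
$c\in A$, and $m=c$ as before.
\end{proof}

\begin{remark}
The equivalence of (i)--(iii) is \cite[Theorem 18]{HNR}, which
originates in Lau--\"Ulger \cite[Theorem 5.4]{LU}. Condition (iv) was
obtained for $A(G)$ by Miao (see \cite[Corollary 24]{HNR}), and for
Beurling algebras in \cite[Corollary 28]{HNR}. By Proposition
\ref{quant}, it applies to all co-amenable quantum groups. We have not
considered the auxiliary classes $(M^+)$ and $(M^\perp)$ of \cite{HNR},
nor the variant of (iv) in which only mixed identities of norm one are
allowed.
\end{remark}

\end{document}
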